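\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\U}{\mathrm{U}}
\newcommand{\Gtwo}{\mathrm{G}_2}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rk}{\mathrm{rk}\,}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
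\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Positively curved homogeneous Finsler spaces\\ outside the Riemannian list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Deng proved that a coset space carries a normal homogeneous Finsler metric of positive flag curvature exactly when it carries a normal homogeneous Riemannian metric of positive sectional curvature. We show that this statement becomes false when normality is dropped. The unit tangent bundles of $S^n$ and $\C\mathrm{P}^n$, $n\geq 3$, and two quotients $\Gtwo/\SU(2)$ carry invariant Finsler metrics of positive flag curvature, but no invariant Riemannian metrics of positive sectional curvature. One of the examples is reversible, which settles one of the five cases left open by Xu and Ziller. We also classify the positively curved homogeneous Finsler spaces $G/H$, with no assumption on the metric, when $G$ is not simple, when $G=\Gtwo$, and when $\dim G/H\leq 8$.
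\end{abstract}

\section{Introduction}

This paper asks how far the classification of positively curved normal homogeneous Finsler spaces extends to arbitrary invariant metrics. Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup. We call $G/H$ {\it positively curved} if it has a $G$-invariant Finsler metric of positive flag curvature. We say that it is {\it on the Riemannian list} if it has a $G$-invariant Riemannian metric of positive sectional curvature. The simply connected members of this list are the homogeneous spheres and projective spaces, three flag manifolds, two Berger spaces and the Aloff--Wallach spaces; see \cite{Ber61,Wa72,AW75,BB76,Wi99,XW,WZ}.

Xu and Deng \cite{XD1} showed that normal homogeneous Finsler metrics of positive flag curvature exist on the same spaces as their Riemannian counterparts. Later work found that positively curved spaces are on the Riemannian list when the metric is $\delta$-homogeneous \cite{XZh}, when it is very standard \cite{XX}, and when the dimension is even \cite{XDHH}. For reversible metrics, Xu and Deng \cite{XD2} and Xu and Ziller \cite{XZ} reached the same conclusion with five possible exceptions:
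\begin{equation}\label{five}
\begin{gathered}
\Sp(2)/\diag(z,z),\qquad \Sp(2)/\diag(z,z^3),\qquad \Sp(3)/\diag(z,z,q),\\
\SU(4)/\diag(zA,z,\bar z^3),\qquad \Gtwo/\SU(2)_l .
\end{gathered}
\end{equation}
Here $z\in\U(1)$, $q\in\Sp(1)$, $A\in\SU(2)$, and $\SU(2)_l$, $\SU(2)_s$ denote the normal subgroups of $\SO(4)\subset\Gtwo$ given by a long root and a short root. The general classification is Problem 5.1 of the survey \cite{DX}. To our knowledge, no positively curved space outside the Riemannian list has been found before.

These results suggest that the Finsler list and the Riemannian list coincide. Our first theorem shows that they differ in every odd dimension from $5$ on.

\begin{theorem}\label{main1}
Each of the following coset spaces has invariant Finsler metrics of positive flag curvature, arbitrarily $C^\infty$-close to a normal homogeneous Riemannian metric.
\begin{description}
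\item{\rm (1)} The unit tangent bundles $T_1S^n=\SO(n+1)/\SO(n-1)$, $n\geq 3$.
\item{\rm (2)} The unit tangent bundles $T_1\C\mathrm{P}^n=\SU(n+1)/H$, $n\geq 3$, where
$H=\{\diag(z,z,A)\mid A\in\U(n-1),\ z^2\det A=1\}$.
\item{\rm (3)} The spaces $\Gtwo/\SU(2)_l$ and $\Gtwo/\SU(2)_s$.
\end{description}
\end{theorem}

None of these spaces is on the Riemannian list, whose simply connected odd dimensional members are spheres except in dimensions $7$ and $13$. Family (1) contains $S^2\times S^3$ and $S^6\times S^7$. A positively curved Riemannian metric on $S^2\times S^3$, necessarily inhomogeneous, was recently announced in \cite{GFL}, after the work \cite{BH} on $S^2\times S^2$. We do not use these constructions.

By \cite{XZ}, only one space in Theorem \ref{main1} can have a reversible invariant metric of positive flag curvature. It does have one, so the two lists differ in the reversible setting too.

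\begin{theorem}\label{main2}
The space $\Gtwo/\SU(2)_l$ has reversible invariant Finsler metrics of positive flag curvature.
\end{theorem}

Together with \cite{XZ}, this finishes the reversible classification for the exceptional groups. In the following ranges we obtain a complete classification with no condition on the metric.

\begin{theorem}\label{main3}
Let $G$ act almost effectively on a simply connected coset space $G/H$ of dimension at least $2$. Assume that $\fg$ is not simple, or that $G=\Gtwo$, or that $\dim G/H\leq 8$. Then $G/H$ is positively curved if and only if it is on the Riemannian list or, up to isomorphism of the pair $(\fg,\fh)$, it is one of
$$\SO(4)/\SO(2),\qquad \SO(5)/\SO(3),\qquad \Gtwo/\SU(2)_l,\qquad \Gtwo/\SU(2)_s,$$
where the first two embeddings are the standard ones.
\end{theorem}

We do not obtain the whole classification. The first four spaces in (\ref{five}) remain undecided, and so does the non-reversible problem for simple groups other than $\Gtwo$ in odd dimensions at least $9$.

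In Section 2, we fix notation and quote known results. In Section 3, we expand the flag curvature of a perturbed normal metric to third order and deduce a criterion for positivity. Section 4 applies it to bundles over symmetric spaces of rank two. Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorem \ref{main3} in Section 6.

\section{Preliminaries}

\subsection{Invariant metrics and their duals}
Fix a bi-invariant inner product $\la\cdot,\cdot\ra$ on $\fg$, with norm $|\cdot|$, and put $\fm=\fh^\perp$. Subscripts denote orthogonal projections. An invariant Finsler metric on $G/H$ is the same as an $\Ad(H)$-invariant Minkowski norm $F$ on $\fm$. We write $\la\cdot,\cdot\ra_u$ for the Hessian of $\frac12F^2$ at $u\neq0$, and $|\cdot|_u$ for its norm.

Call a function {\it admissible} if it is smooth away from $0$, positively homogeneous of degree $2$, and $\Ad(H)$-invariant. The Legendre transform
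$$E(p)=\max_{u\in\fm}\big(\la p,u\ra-\tfrac12F(u)^2\big)$$
is a bijection between invariant Minkowski norms and admissible functions on $\fm$ whose Hessian $B=E''(p)$ is positive definite. If $u=\nabla E(p)=Bp$, then $p$ is the gradient of $\frac12F^2$ at $u$, and $\la v,w\ra_u=\la B^{-1}v,w\ra$. The norm $F$ is reversible if and only if $E$ is even.

If $f$ is admissible, its invariance gives the first identity below, and differentiation in a direction $q\in\fm$ gives the second:
\begin{equation}\label{inv}
[p,\nabla f(p)]_\fh=0,\qquad [p,f''(p)q]_\fh=[\nabla f(p),q]_\fh .
\end{equation}

\subsection{Flag curvature and second variation}
Let $R_u$ be the Riemann curvature. The flag curvature of the plane $u\wedge v$ with pole $u$ has the sign of $\la R_uv,v\ra_u$. Along a geodesic with velocity $u$, the covariant derivative $\nabla_t$ is compatible with $\la\cdot,\cdot\ra_u$. For a variation with fixed ends and variation field $\xi$, the second derivative of $\int\frac12F^2\,dt$ is
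\begin{equation}\label{index}
I(\xi)=\int\big(|\nabla_t\xi|_u^2-\la R_u\xi,\xi\ra_u\big)\,dt .
\end{equation}
See \cite{BCS,Sh01} for this material.

\subsection{Known results on positively curved spaces}\label{known}
The following facts are needed only in Section 6.
\begin{description}
\item{\rm (a)} For $L\subset H$, the component through $eH$ of the fixed point set of $L$ is totally geodesic, and it is an orbit of the identity component of the centralizer of $L$ \cite[Section 1]{XZ}.
\item{\rm (b)} The base of an isometric submersion from a Finsler space of positive flag curvature has positive flag curvature, if its dimension is at least $2$ \cite{PD01}.
\item{\rm (c)} If $G/H$ is positively curved and even dimensional, it is on the Riemannian list. If it is positively curved and odd dimensional, then $\rk\fg=\rk\fh+1$ \cite{XDHH}.
\end{description}

\section{Perturbations of normal homogeneous metrics}

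\subsection{A flag curvature formula}
A general formula for the flag curvature of homogeneous spaces is due to Huang \cite{Hu15}. We need one in the dual variables, and derive it directly.

\begin{proposition}\label{formula}
Let $p(t)\neq0$ and $q(t)$ be curves in $\fm$ with
$$\dot p=[p,u],\qquad \dot q=[q,u]_\fm,\qquad\text{where } u=\nabla E(p).$$
Put $v=Bq$ and $d=\dot v+[u,v]_\fm-B[p,v]_\fm$. Then
\begin{equation}\label{curv}
\la R_uv,v\ra_u=\frac12\frac{d^2}{dt^2}\la v,q\ra-\la d,[p,v]\ra-\frac34|d|_u^2+\la[p,v]_\fh,[u,v]_\fh\ra .
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma(t)\in G$ solve $\gamma^{-1}\dot\gamma=u$. Consider the variation $\gamma(t)\exp(s\xi(t))H$, where $\xi$ is $\fm$-valued with compact support. Its velocity, translated back to $\fm$, is the $\fm$-component of
$$u+s\big(\dot\xi+[u,\xi]\big)-\frac{s^2}{2}\big[\xi,\dot\xi+[u,\xi]\big]+O(s^3).$$
The first variation of energy is $\int\la[p,u]-\dot p,\xi\ra\,dt=0$, so $\gamma(t)H$ is a geodesic.

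Write $\xi'=\dot\xi+[u,\xi]_\fm$, and extend the prime to endomorphisms by the Leibniz rule. The map $\xi\mapsto[u,\xi]_\fm$ is skew, so the prime is the ordinary derivative in a suitable moving orthonormal frame. Put $A=B^{-1}$ and $P\xi=[p,\xi]_\fm$. The second variation is
\begin{equation}\label{index2}
I(\xi)=\int\big(|\xi'|_u^2-\la P\xi,\xi'\ra-\la[p,\xi]_\fh,[u,\xi]_\fh\ra\big)\,dt .
\end{equation}
Let $N=\frac12B(A'-P)$. Completing the square and integrating $\la A'\xi,\xi'\ra$ by parts, we get $I(\xi)=\int(|\xi'+N\xi|_u^2-Q(\xi))\,dt$, with
$$Q(\xi)=|N\xi|_u^2-\tfrac12\la A''\xi,\xi\ra+\la[p,\xi]_\fh,[u,\xi]_\fh\ra .$$
Since $AN+N^TA=A'$, the connection $\xi\mapsto\xi'+N\xi$ is compatible with $\la\cdot,\cdot\ra_u$. The Euler--Lagrange operator of (\ref{index}) is $\nabla_t^2+R_u$. Its first order coefficient determines the connection, and its remaining part then determines $R_u$. Hence $\nabla_t\xi=\xi'+N\xi$ and $\la R_u\xi,\xi\ra_u=Q(\xi)$.

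Now $q'=0$. With $b=BPv$ we have $B'q=v'=d+b$. The identities $A'=-AB'A$ and $A''=2AB'AB'A-AB''A$ give
$$Nv=-\tfrac12(d+2b),\qquad \tfrac12\la A''v,v\ra=|d+b|_u^2-\tfrac12\tfrac{d^2}{dt^2}\la v,q\ra .$$
Finally $\frac14|d+2b|_u^2-|d+b|_u^2=-\frac34|d|_u^2-\la d,Pv\ra$, and (\ref{curv}) follows.
\end{proof}

\subsection{A criterion for positive flag curvature}
Let $f$ be admissible on $\fm$. For small $\eps$, the function $E_\eps=\frac12|p|^2+\eps f$ defines an invariant Finsler metric $F_\eps$, and $F_0$ is a normal Riemannian metric. For quadratic $f$ these are the inverse-linear paths of Huizenga and Tapp \cite{HT} and Schwachh\"ofer and Tapp \cite{ST}. From them we take the idea of following the plane $Bp\wedge Bq$ to third order in $\eps$. A perturbation of a normal metric was also used in \cite{XW}.

Define the following functions of a pair $(p,q)$ in $\fm$ with $p\neq0$:
\begin{gather*}
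Y=\nabla f(p),\qquad \Psi=f''(p),\qquad W=\Psi q,\qquad \Phi=\la W,q\ra,\\
\beta=[p,W]_\fm,\qquad \kappa=[p,W]_\fh=[Y,q]_\fh .
\end{gather*}
Let $X=([p,Y],[q,Y]_\fm)$. This is a vector field on the space of pairs, and it is tangent to the set of orthonormal pairs. Put
\begin{equation}\label{theta}
\Theta=\tfrac12X^2\Phi-\la XW+[Y,W]-\Psi\beta,\beta\ra .
\end{equation}
At a fixed pair, $\Theta$ is a cubic form in $f$.

\begin{theorem}\label{crit}
Suppose that $\Theta>0$ at every orthonormal pair in $\fm$ with $[p,q]=0$ and $\kappa=0$. Then $F_\eps$ has positive flag curvature for all small $\eps>0$.
\end{theorem}

\subsection{Proof of Theorem \ref{crit}}
Up to scaling, every flag at $eH$ has pole $u=Bp=p+\eps Y$ and is spanned by $u$ and $v=Bq=q+\eps W$, for some orthonormal pair $(p,q)$. We expand the terms of (\ref{curv}). Put $m=[p,q]$, and let $\mathcal E$ stand for any quantity which is
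$$O\big(\eps|m|^2+\eps^2|m|+\eps^3|\kappa|+\eps^4\big)$$
uniformly over orthonormal pairs. The curves of Proposition \ref{formula} are the integral curves of $X_0+\eps X$, where $X_0=(0,-m_\fm)$.

We have $\la v,q\ra=1+\eps\Phi$ and $X_0\Phi=-2\la W,m_\fm\ra$. The Jacobi identity gives $Xm=[m,Y]+[p,\kappa]$. Therefore
$$X_0^2\Phi=-2\la\beta,m\ra+O(|m|^2),\quad XX_0\Phi=2|\kappa|^2+O(|m|),\quad X_0X\Phi=O(|m|),$$
and the first term of (\ref{curv}) is
$$-\eps\la\beta,m\ra+\eps^2|\kappa|^2+\tfrac12\eps^3X^2\Phi+\mathcal E .$$

Next, $\dot v+[u,v]_\fm=\eps(\dot W+[u,W]_\fm)$, with $\dot W=-\Psi m_\fm+\eps XW$. Also $[p,v]_\fm=m_\fm+\eps\beta$. Hence
$$d=-m_\fm-2\eps\Psi m_\fm+\eps^2e,\qquad\text{where } e=XW+[Y,W]_\fm-\Psi\beta .$$
So the second and third terms of (\ref{curv}) add up to
$$\tfrac14|m_\fm|^2+\eps\la\beta,m\ra-\eps^3\la e,\beta\ra+\mathcal E .$$

The last term is
$$\la m_\fh+\eps\kappa,\ m_\fh+2\eps\kappa+\eps^2[Y,W]_\fh\ra=|m_\fh|^2+3\eps\la m_\fh,\kappa\ra+2\eps^2|\kappa|^2+\mathcal E .$$

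In the sum, the two terms $\eps\la\beta,m\ra$ cancel, and we obtain
\begin{equation}\label{expansion}
\la R_uv,v\ra_u=\tfrac14|m_\fm|^2+|m_\fh|^2+3\eps\la m_\fh,\kappa\ra+3\eps^2|\kappa|^2+\eps^3\Theta+\mathcal E .
\end{equation}
Use $|a|^2+3\la a,b\ra+3|b|^2\geq\frac16(|a|^2+|b|^2)$, and absorb $\mathcal E$ by Young's inequality. This gives a constant $c$ such that, for small $\eps$,
$$\la R_uv,v\ra_u\geq\tfrac17\big(|m|^2+\eps^2|\kappa|^2\big)+\eps^3\Theta-c\eps^4 .$$
By the hypothesis and compactness, there are $\Lambda,c_0>0$ with $\Theta+\Lambda(|m|^2+|\kappa|^2)\geq c_0$ at all orthonormal pairs. Thus $\la R_uv,v\ra_u\geq c_0\eps^3-c\eps^4>0$ for small $\eps>0$. This proves the theorem.

\section{Bundles over symmetric spaces of rank two}

\subsection{The setting}
Let $G/K$ be a compact symmetric space of rank two, with $K$ connected and $\fg=\fk+\fp$. Assume that $\fk=\fh\oplus\fs$ is an orthogonal sum of ideals, with $\fs\cong\R$ or $\fs\cong\mathfrak{su}(2)$. Then $\fm=\fs+\fp$, and $H$ acts trivially on $\fs$. We impose the following condition.

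\medskip
\noindent\textbf{Condition (T):} for a maximal abelian subspace $\fa\subset\fp$, the linear map $\fs\otimes\fa\to\fp$, $x\otimes a\mapsto[x,a]$, is injective.
\medskip

All such $\fa$ are conjugate under $K$, so the choice does not matter. A {\it flat pair} is an orthonormal commuting pair in $\fp$, that is, an orthonormal basis of some $\fa$. Let $\mathcal A$ be the space of admissible functions on $\fp$, with the $C^\infty$ topology on the unit sphere. A flat pair $(p,q)$ is {\it degenerate} for $\varphi\in\mathcal A$ if
\begin{equation}\label{deg}
[\nabla\varphi(p),p]=[\nabla\varphi(p),q]=[\varphi''(p)q,p]=0 .
\end{equation}
Given $\zeta\in\fs$, define $D:\mathcal A\to\mathcal A$ by $D\varphi(p)=\la\nabla\varphi(p),[p,\zeta]\ra$, and put
$$\mathcal L\varphi(p,q)=\psi(0)+\psi''(0),\qquad\text{where } \psi(t)=(D^2\varphi)(\cos t\,p+\sin t\,q).$$

\begin{theorem}\label{bundle}
Assume Condition {\rm(T)}. Suppose there are $\varphi\in\mathcal A$ and $\zeta\in\fs$ such that $\mathcal L\varphi>0$ at every degenerate flat pair. Then $G/H$ has invariant Finsler metrics of positive flag curvature arbitrarily close to $F_0$. If $\varphi$ is even and has no degenerate flat pair, these metrics can be chosen reversible.
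\end{theorem}

\subsection{Proof of Theorem \ref{bundle}}
We first separate the flat pairs from the other commuting pairs.

\begin{lemma}\label{other}
The orthonormal commuting pairs in $\fm$ which are not flat pairs form a compact set, on which $[p_\fs,q_\fs]\neq0$.
\end{lemma}

\begin{proof}
The $\fp$-component of $[p,q]=0$ reads $[p_\fs,q_\fp]=[q_\fs,p_\fp]$. By (T), the map $(x,y)\mapsto[x,q_\fp]-[y,p_\fp]$ is injective on $\fs\times\fs$ at a flat pair, hence also at nearby pairs. So every commuting orthonormal pair close to a flat pair is flat. This proves compactness.

If $[p_\fs,q_\fs]=0$, then $p_\fs$ and $q_\fs$ are linearly dependent. After rotating the pair we may assume $q_\fs=0$. Then $[p_\fs,q]=0$, so $p_\fs=0$ by (T), and the pair is flat.
\end{proof}

Let $\chi$ be a smooth function of $|p_\fs|/|p|$, equal to $1$ near $0$ and to $0$ near $1$. We apply Theorem \ref{crit} to
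\begin{equation}\label{f}
f(p)=|p|\la\zeta,p\ra+\chi\,\varphi(p_\fp)+\frac C2|p_\fs|^2
\end{equation}
with $C$ large. The first term is an infinitesimal navigation along a Killing field (compare \cite{HM}), and the last is a Cheeger deformation \cite{Ch73}.

\medskip
\noindent\textbf{Step 1: commuting pairs which are not flat.}\quad
For the function $\frac12|p_\fs|^2$ alone, we have $Y=p_\fs$, $W=q_\fs$ and $XW=[q_\fs,p_\fs]$. Hence $X\Phi\equiv0$, $XW+[Y,W]=0$, and $\Theta=|[p_\fs,q_\fs]|^2$. For the function (\ref{f}) it follows that
$$\Theta=C^3|[p_\fs,q_\fs]|^2+O(C^2).$$
By Lemma \ref{other}, this is positive at all the pairs in question when $C$ is large.

\medskip
\noindent\textbf{Step 2: flat pairs with $\kappa=0$.}\quad
At a flat pair, $Y=\zeta+Y_0$ with $Y_0=\nabla\varphi(p)\in\fp$, and $W=\varphi''(p)q\in\fp$. In particular $\kappa=[Y_0,q]_\fh$ and $\beta$ do not depend on $C$. Assume $\kappa=0$. By (\ref{inv}), the vectors $x=[Y_0,p]$, $y=[Y_0,q]$ and $\beta=[p,W]$ lie in $\fs$. The Jacobi identity gives $[x,q]=[y,p]$, so $x=y=0$ by (T). Thus the pair is degenerate exactly when $\beta=0$.

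Let $(p(\sigma),q(\sigma))$ be the integral curve of $X$ through the pair. Its initial velocity $([p,\zeta],[q,\zeta])$ lies in $\fp\times\fp$, so
\begin{equation}\label{small}
p_\fs(\sigma)=O(\sigma^2),\qquad q_\fs(\sigma)=O(\sigma^2).
\end{equation}
The last term of (\ref{f}) adds $Cp_\fs$ to $Y$, $Cq_\fs$ to $W$, and $C|q_\fs|^2$ to $\Phi$. By (\ref{small}), it does not affect the $2$-jet of the curve at $\sigma=0$, nor the values of $XW$ and $X^2\Phi$ there. It adds $C|\beta|^2$ to $\la\Psi\beta,\beta\ra$. Therefore
\begin{equation}\label{thetaC}
\Theta=\Theta_0+C|\beta|^2,
\end{equation}
where $\Theta_0$ is the value for $C=0$.

\medskip
\noindent\textbf{Step 3: degenerate pairs.}\quad
Now let $C=0$ and $\beta=0$, so that $2\Theta_0=X^2\Phi$. The integral curve consists of orthonormal pairs, and along it
$$Y=\zeta+\la\zeta,p\ra p+\nabla\varphi(p_\fp),\qquad
\Phi=\la\varphi''(p_\fp)q_\fp,q_\fp\ra+\la\zeta,p\ra .$$
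Using (\ref{small}) we find
$$\frac{dp_\fp}{d\sigma}=[p_\fp,\zeta]+O(\sigma^2),\quad
\frac{dq_\fp}{d\sigma}=[q_\fp,\zeta]+O(\sigma^2),\quad
\frac{d}{d\sigma}\la\zeta,p\ra=-D\varphi(p_\fp).$$
The flow of $p\mapsto[p,\zeta]$ is linear, so at $\sigma=0$
$$X^2\Phi=\la(D^2\varphi)''(p)q,q\ra-D^2\varphi(p).$$
By Euler's identity, $\la(D^2\varphi)''(p)q,q\ra=\psi''(0)+2\psi(0)$. Hence $2\Theta_0=\mathcal L\varphi>0$.

\medskip
The flat pairs with $\kappa=0$ form a compact set independent of $C$. On it, $\Theta_0>0$ wherever $\beta=0$. By (\ref{thetaC}), $\Theta>0$ on this set for large $C$. Together with Step 1, this verifies the hypothesis of Theorem \ref{crit}. If $\varphi$ is even and has no degenerate flat pair, we take $\zeta=0$. Then $f$ is even and $F_\eps$ is reversible. This finishes the proof.

\section{Proof of Theorems \ref{main1} and \ref{main2}}
In each case we check Condition (T) and produce the data required by Theorem \ref{bundle}.

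\subsection{The unit tangent bundles}
We treat the two families together. Let $G/K$ be the Grassmannian of oriented $2$-planes in $\R^{n+1}$, or of complex $2$-planes in $\C^{n+1}$, with $n\geq3$. Let $\fs$ be $\mathfrak{so}(2)$ or $\mathfrak{su}(2)$ in the upper left block. Then $G/H$ is the space in (1) or (2) of Theorem \ref{main1}.

Identify $\fp$ with the real or complex $2\times(n-1)$ matrices $M$, with $|M|^2=\mathrm{tr}\,MM^*$. The algebra $\fs$ acts by left multiplication, and $\fa=\R E_{11}+\R E_{22}$ is maximal abelian. If $xE_{11}+yE_{22}=0$ with $x,y\in\fs$, then $x$ and $y$ each have a zero column. Nonzero elements of $\fs$ are invertible, so $x=y=0$. This is Condition (T).

Put
$$\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\quad
w_j(M)=\frac{\mathrm{tr}(\sigma_jMM^*)}{|M|^2},$$
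where $\sigma_3$ and $w_3$ are omitted in the real case. The vector $w=(w_j)$ lies in the unit ball of $\R^2$ or $\R^3$. It is fixed by $H$ and rotated by $K$. Let $R_\vartheta$ be the rotation by $\vartheta$ in the $(w_1,w_2)$-plane. Choose $\zeta\in\mathfrak{so}(2)\subset\fs$ so that $D$ is the derivative along $R_\vartheta$. We define
\begin{equation}\label{phi}
\begin{gathered}
\varphi(M)=|M|^2\phi(w(M)),\qquad \phi(w)=\phi_0(R_{-|w|^2}w),\\
\phi_0(w)=w_1+\tfrac12b(|w|^2)w_2^2,\qquad b(s)=\tfrac12-s .
\end{gathered}
\end{equation}

Let $(p,q)$ be a degenerate flat pair. The unit circle of its plane is $p_t=k\cdot(\cos t\,E_{11}+\sin t\,E_{22})$ for some $k\in K$, and $p=p_{t_0}$ for some $t_0$. Then
$$w(p_t)=r\nu,\qquad r=\cos2t,$$
for a unit vector $\nu$. Put $r_0=\cos2t_0$.

We claim that $\nabla\phi(r_0\nu)$ is a multiple of $\nu$. To see this we may assume $k=1$, at the cost of rotating $\phi$. Then $\nu=e_1$, and $\nabla\varphi(p)=Tp$ with the Hermitian matrix $T=cI+2\sum_j(\partial_j\phi)\sigma_j$, $c\in\R$. By (\ref{deg}), $Tp\in\fa$. Since $p\in\fa$ is nonzero, $T$ is diagonal. This proves the claim.

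Put $\nu'=R_{-r_0^2}\nu$. Modulo multiples of $\nu'$, the vector $R_{-r_0^2}\nabla\phi(r_0\nu)$ equals $e_1+b(r_0^2)r_0\nu_2'e_2$. So the claim gives
$$\nu'=\nu_1'\big(e_1+b(r_0^2)r_0\nu_2'e_2\big).$$
As $|b|\leq\frac12$ on $[0,1]$, this forces $\nu'=\pm e_1$. Shifting $t$ by $\pi/2$ replaces $(r,\nu)$ by $(-r,-\nu)$, so we may assume $\nu'=e_1$. With $\delta=r_0^2-r^2$ we then have
$$\phi(R_\vartheta(r\nu))=r\cos(\vartheta+\delta)+\tfrac12b(r^2)r^2\sin^2(\vartheta+\delta),$$
and therefore
\begin{align*}
D\varphi(p_t)&=-r\sin\delta\,\big(1-b(r^2)r\cos\delta\big),\\
D^2\varphi(p_t)&=-r\cos\delta+b(r^2)r^2\cos2\delta .
\end{align*}

Since $D\varphi(p_t)=-\la\zeta,[p_t,\nabla\varphi(p_t)]\ra$, the equations (\ref{deg}) show that its derivative vanishes at $t_0$. This derivative is $-4r_0^2\sin2t_0\,(1-b(r_0^2)r_0)$. Hence $r_0\in\{0,1,-1\}$.

In these three cases $\delta=O((t-t_0)^2)$, so
$$D^2\varphi(p_t)=h(r)+O((t-t_0)^4),\qquad h(r)=-r+\tfrac12r^2-r^4 .$$
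Using $r=\cos2t$, we get
$$\mathcal L\varphi(p,q)=h(r_0)+4(1-r_0^2)h''(r_0)-4r_0h'(r_0).$$
For $r_0=0,1,-1$ the values are $4$, $\frac{29}{2}$, $\frac{17}{2}$. All are positive, so Theorem \ref{bundle} proves (1) and (2) of Theorem \ref{main1}.

\subsection{The quotients of $\Gtwo$}
Let $G/K=\Gtwo/\SO(4)$. Let $H$ be one of $\SU(2)_l$, $\SU(2)_s$, and let $S$ be the other, with Lie algebra $\fs$. The $8$-dimensional space $\fp$ is $\C^2\oplus\C^2$ as a real $\SU(2)_l$-module, and $\mathrm{Sym}^3\C^2$ as a real $\SU(2)_s$-module. All weights are odd, so nonzero elements of $\fs$ act invertibly on $\fp$. The subspace $\fa$ is a Cartan subalgebra of $\fg$, and at most one of the six positive roots vanishes on a nonzero $p\in\fa$. Hence
\begin{equation}\label{orbit}
\dim[\fk,p]\geq5\qquad\text{for all } p\in\fp\setminus\{0\}.
\end{equation}

To check (T), let $\Gamma\cong\mathbb Z_2^2$ consist of the elements of order at most $2$ in the torus $\exp\fa$. The Cartan involution inverts this torus, so $\Gamma\subset K$. No root is twice an element of the root lattice, so $\Gamma$ fixes no nonzero vector of $\fk$. It therefore acts on $\fs$ as a Klein four-group of rotations, with three distinct characters and eigenvectors $x_1,x_2,x_3$. The map in (T) is $\Gamma$-equivariant, and $\Gamma$ fixes $\fa$. So its kernel is a sum of subspaces of the $x_j\otimes\fa$. These are zero because each $x_j$ acts invertibly.

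\begin{lemma}\label{generic}
There is a dense set of $\varphi\in\mathcal A$ for which no flat pair $(p,q)$ with trivial isotropy group $H_p$ is degenerate.
\end{lemma}

\begin{proof}
Degeneracy is $H$-invariant and $K=HS$. So it suffices to consider the images under $S$ of the orthonormal bases of a fixed $\fa$. They are parametrized by the $4$-manifold $S\times\mathrm O(2)$. Let $\Omega$ be the open subset on which $H_p$ is trivial. For $\omega=(p,q)\in\Omega$, let $\ell_\omega(\varphi)$ be the triple of brackets in (\ref{deg}). It is linear in $\varphi$ and smooth in $\omega$.

We show that $\ell_\omega$ has rank at least $5$. Let $\fn$ be the orthogonal complement of $\R p+[\fh,p]$ in $\fp$. It has dimension $4$, and it contains $q$ because $q\perp[\fk,p]$. By the slice theorem, the first and second derivatives of $\varphi\in\mathcal A$ at $p$ along $\fn$ can be prescribed arbitrarily. If $\ell_\omega(\varphi)=0$, then $\nabla\varphi(p)\in\R p+\R q$, which gives three conditions on the first derivatives. Moreover $\varphi''(p)q$ is orthogonal to $\fn\cap[\fk,p]$. By (\ref{orbit}), this gives at least two conditions on the second derivatives.

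Near any point of $\Omega$ we can thus choose five components of $\ell_\omega$, and $\varphi_1,\dots,\varphi_5\in\mathcal A$, for which the resulting $5\times5$ matrix is invertible. Fix $\varphi$. For each nearby $\omega$, these five components vanish on $\varphi+\sum c_j\varphi_j$ for exactly one $c=c(\omega)\in\R^5$, and $c(\omega)$ is smooth in $\omega$. Since $\dim\Omega=4$, the values $c(\omega)$ form a null set.

Hence each point of $\Omega$ has a compact neighborhood such that the functions with no degenerate pair in it form an open dense subset of $\mathcal A$. Countably many of these neighborhoods cover $\Omega$, and Baire's theorem applies.
\end{proof}

\noindent\textbf{The case $H=\SU(2)_l$.}\quad
Here $H$ acts freely on $\fp\setminus\{0\}$, so Lemma \ref{generic} gives a function $\varphi$ with no degenerate flat pair. The element $-1\in H$ acts on $\fp$ as $-\mathrm{id}$, so $\varphi$ is even. Theorem \ref{bundle} now gives reversible metrics of positive flag curvature. This proves Theorem \ref{main2}.

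\medskip
\noindent\textbf{The case $H=\SU(2)_s$.}\quad
Let $\Sigma_1$ be the set of unit vectors in $\fp$ with nontrivial isotropy in $H$. An element of $H$ with eigenvalues $z^{\pm1}$ acts on $\mathrm{Sym}^3\C^2$ with eigenvalues $z^{\pm1},z^{\pm3}$. So the nontrivial elements with fixed vectors are those of order $3$. They are all conjugate, and each fixes a real $4$-dimensional space. The group $S$ acts freely, hence transitively, on the unit sphere of this space. Thus $\Sigma_1$ is a single $K$-orbit. By (\ref{orbit}), $\Sigma_1/H$ is a compact $S$-homogeneous manifold of positive dimension.

Choose $\varphi_1\in\mathcal A$ which induces a Morse function on $\Sigma_1/H$. At each of its finitely many critical points, $D^2\varphi_1$ is a nonzero quadratic form in $\zeta\in\fs$. Fix $\zeta$ at which none of these forms vanishes. Let $\rho$ be a smooth $K$-invariant function on the unit sphere which, near $\Sigma_1$, is the squared distance to $\Sigma_1$. Define $\varphi_2\in\mathcal A$ on the unit sphere by
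$$\varphi_2=\varphi_1+c\,\rho\,(D\varphi_1)^2 .$$

The gradients of $\varphi_1$ and $\varphi_2$ agree along $\Sigma_1$. Let $(p,q)$ be degenerate for $\varphi_2$, with $p\in\Sigma_1$. By the first equation in (\ref{deg}), $p$ is a critical point of $\varphi_1|_{\Sigma_1}$. Hence $D\varphi_1(p)=0$ and $D^2\varphi_1(p)\neq0$. The vector $q$ is normal to $\Sigma_1$, so $\rho(\cos t\,p+\sin t\,q)=t^2$ for small $t$. Also $D\rho=0$. It follows that
$$\mathcal L\varphi_2(p,q)=\mathcal L\varphi_1(p,q)+4c\,\big(D^2\varphi_1(p)\big)^2 .$$

For large $c$, we conclude that $\mathcal L\varphi_2>0$ at all degenerate pairs with $p\in\Sigma_1$. By compactness, this property is open in $\mathcal A$. By Lemma \ref{generic}, some function has this property and has no other degenerate pair. Theorem \ref{bundle} applies, and the proof of Theorem \ref{main1} is complete.

\section{Proof of Theorem \ref{main3}}

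\subsection{An obstruction to positive flag curvature}
The next lemma does not require reversibility. Splitting the Jacobi equation into isotypic components is an idea from Wilking's work in the Riemannian case \cite{Wi06}.

\begin{lemma}\label{obstruction}
Let $G/H$ be positively curved, and let $L\subset H$ be a subgroup fixing a nonzero vector $p\in\fm$. Let $V\subset\fg$ be a sum of $L$-isotypic components, none of which is the trivial one. If $[p,V]=0$, then $V\subset\fh$.
\end{lemma}

\begin{proof}
Take $p(t)$, $u(t)$ and $\gamma(t)$ as in Proposition \ref{formula} and its proof, with $p(0)=p$ and $\gamma(0)=e$. By uniqueness of solutions, $L$ fixes $p(t)$ and $u(t)$, so $\gamma(t)$ centralizes $L$. Hence $\Ad(\gamma(t))$ preserves $V$, and $p(t)=\Ad(\gamma(t))^{-1}p$ commutes with $V$. By (\ref{index2}), $I(\xi)\geq0$ for every compactly supported $\xi$ with values in $V\cap\fm$.

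Suppose $V\not\subset\fh$. Then $V\cap\fm\neq0$. Parallel transport along the geodesic commutes with $L$, so there is a parallel unit field $\eta(t)\in V\cap\fm$. It satisfies $\la u,\eta\ra_u=\la p(t),\eta\ra=0$. The flag curvature has a positive lower bound. So (\ref{index}) gives $I(\lambda\eta)<0$ for a slowly varying bump function $\lambda$, a contradiction.
\end{proof}

In particular, the following spaces are not positively curved:
\begin{equation}\label{three}
\SU(3)/\diag(z,\bar z,1),\qquad \Sp(2)/\diag(1,z),\qquad \Sp(3)/\diag(1,q_1,q_2),
\end{equation}
where $z\in\U(1)$ and $q_1,q_2\in\Sp(1)$. In each case take $L=H$. For the first two, let $V$ be the plane of weight $2$, and take $p=\diag(i,i,-2i)$ and $p=\diag(i,0)$ respectively. For the third, let $V$ correspond to the $(2,3)$-entry, and take $p=\diag(i,0,0)$.

\medskip
The ``if'' part of Theorem \ref{main3} follows from Theorem \ref{main1}. For the converse, let $M=G/H$ be positively curved. By (c) of Section \ref{known}, we may assume that $\dim M$ is odd and $\rk\fg=\rk\fh+1$.

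\subsection{The non-simple groups}
Write $\fg=\fg'\oplus\fg''$ with nonzero orthogonal ideals. Put $\fh'=\fh\cap\fg'$ and $\fh''=\fh\cap\fg''$, and let $\fk'$, $\fk''$ be the projections of $\fh$ to $\fg'$, $\fg''$. Recall that $\fh$ contains no nonzero ideal of $\fg$.

\medskip
\noindent\textbf{Case I.}\quad Assume that $\fk'\neq\fg'$ and $\fk''\neq\fg''$ for some such splitting. Choose a nonzero $p\in\fm\cap\fg'$. Apply Lemma \ref{obstruction} with $L=\exp\fh''$ and $V=[\fh'',\fg]\subset\fg''$. It shows that $\fh''$ is an ideal of $\fg$, so $\fh''=0$. In the same way $\fh'=0$.

Thus $\fh$ embeds as a proper subalgebra of both $\fg'$ and $\fg''$. The rank equality forces $\fh=\R$ and $\fg'\cong\fg''\cong\mathfrak{su}(2)$. The circle $H$ rotates the planes $\fm\cap\fg'$ and $\fm\cap\fg''$ with nonzero weights, say $a\geq b>0$. If $a>b$, the stabilizer $L$ of $p$ acts trivially on $\fg'$ and has no nonzero fixed vector in $V=\fm\cap\fg''$. This contradicts Lemma \ref{obstruction}. So $a=b$, and $M$ is $\SO(4)/\SO(2)$.

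\medskip
\noindent\textbf{Case II.}\quad Assume that Case I occurs for no splitting, and say $\fk''=\fg''$. Then $\fh''$ is an ideal of $\fg$, so $\fh''=0$ and $\fh\cong\fk'$. The rank equality gives
\begin{equation}\label{ranks}
\rk\fg''=1,\qquad \rk\fk'=\rk\fg' .
\end{equation}
If $\fk'=\fg'$, then $\fg'\cong\fh\cong\fg''$, and $M$ is the sphere $\SO(4)/\SO(3)$. So let $\fk'\neq\fg'$.

The algebra $\fk'$ contains no nonzero ideal $\mathfrak i$ of $\fg'$. Otherwise $\fh$ would project neither onto $\mathfrak i\oplus\fg''$, which has rank at least $2$, nor onto its orthogonal complement, and we would be in Case I.

Let $K$ be the connected subgroup with Lie algebra $\fk=\fh+\fg''=\fk'\oplus\fg''$. It has maximal rank, so it is closed. As $\fg''$ acts trivially on $\fk^\perp$, the restriction of $E$ to $\fk^\perp$ is $\Ad(K)$-invariant. It defines a metric on $G/K$ for which $M\to G/K$ is an isometric submersion; a similar reduction is used in \cite{XX}. By (b) and (c) of Section \ref{known}, $(\fg',\fk')$ is an even dimensional pair on the Riemannian list.

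Moreover $\fk'$ is the direct sum of $\fh'$ and an ideal isomorphic to $\fg''$, and these data determine $(\fg,\fh)$. The normal subgroup with Lie algebra $\fg'$ is transitive on $M$, with isotropy algebra $\fh'$. Going through the even dimensional list, we find the following possibilities.
\begin{description}
\item{\rm (1)} $\fg''=\R$. The base is $\SU(n+1)/\U(n)$, $\Sp(n+1)/\Sp(n)\U(1)$ or $\SU(3)/T^2$. Then $M$ is a homogeneous sphere, an Aloff--Wallach space $\U(3)/T^2$, or the first space in (\ref{three}).
\item{\rm (2)} $\fg''=\mathfrak{su}(2)$. The base is $\mathbb H\mathrm P^n$, $\C\mathrm P^2$, $\Sp(2)/\Sp(1)\U(1)$ or $\Sp(3)/\Sp(1)^3$. Correspondingly, $M$ is a homogeneous sphere, Wilking's space $(\SU(3)\times\SO(3))/\U(2)$, or the second or third space in (\ref{three}).
\end{description}
The spaces (\ref{three}) are excluded, and the others are on the Riemannian list. So $\SO(4)/\SO(2)$ is the only new space with $\fg$ not simple.

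\subsection{The group $\Gtwo$}
We use the fixed point method of \cite{WZ,XZ}. Now $H$ has rank one. Let $\iota$ be the involution in a maximal torus $T$ of $H$. Its centralizer in $\Gtwo$ is $\SO(4)$, in which $\iota=-I$.

Suppose $\fh\cap\mathfrak{so}(4)$ is one dimensional. By (a) of Section \ref{known}, $\SO(4)/T$ is positively curved. By Case I, $T$ is conjugate to the standard $\SO(2)$, which does not contain $-I$. This is a contradiction.

Hence $H$ is a $3$-dimensional subgroup of $\SO(4)$ containing $-I$. It is therefore $\SU(2)_l$ or $\SU(2)_s$.

\subsection{The low dimensions}
It remains to consider simple $\fg$ with $\dim M\in\{3,5,7\}$. Then $\fh$ embeds in $\mathfrak{so}(7)$, $\rk\fh=\rk\fg-1$, and $\dim\fh\geq\dim\fg-7$.

If $\rk\fg=1$, then $M=S^3$. If $\rk\fg\geq3$, the conditions above leave only the pairs $(A_3,A_2)$, $(A_3,B_2)$, $(B_3,G_2)$ and $(D_4,B_3)$, which give spheres.

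If $\rk\fg=2$, then either $\fg=A_2$, or $\fg=B_2$ and $\fh=A_1$. The resulting spaces are $S^5$, $S^7$, the Aloff--Wallach spaces, the Berger space $\Sp(2)/\SU(2)$, the Stiefel manifold $\SO(5)/\SO(3)$, the first space in (\ref{three}), and the symmetric space $\SU(3)/\SO(3)$. On the last one $[\fm,\fm]\subset\fh$. So in (\ref{curv}) the curves $p$ and $q$ are constant, $d=0$, and
$$\la R_uv,v\ra_u=\la[p,v],[u,v]\ra .$$
This vanishes for a linearly independent commuting pair $u,v\in\fm$, which exists because the rank is two.

Thus $\SO(5)/\SO(3)$ is the only new space in this case. The proof of Theorem \ref{main3} is complete.

\end{document}
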